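\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{\bf Examples}
\numberwithin{equation}{section}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bB}{{\bf B}}
\newcommand{\Fpbar}{\overline{\bf F}_p}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The Hitchin fibration is generically ordinary on every curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over an ordinary curve the general Hitchin fiber is ordinary, by degeneration. We prove that, for a simple group whose Weyl group has order prime to $p$, this holds over every curve of genus at least two; for $GL_n$ and odd $p$ we determine exactly when the general Prym variety is ordinary. It follows that Mochizuki's Verschiebung on indigenous bundles is separable for every such curve. We also answer negatively, in every odd characteristic, his question whether nilpotent ordinary indigenous bundles stay ordinary on covers.
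\end{abstract}
\maketitle

\section{Motivation and statement of the Theorems}

Fix an algebraically closed field $k$ of characteristic $p>2$ and a smooth connected projective curve $X$ over $k$, with canonical bundle $K$. Unless we say otherwise, its genus $g$ is at least $2$. The letter $G$ will stand either for $GL_n$, $n\geq 2$, or for a simple group whose Weyl group has order prime to $p$. Let $W$ be the Weyl group, let $\ft$ be the Lie algebra of a maximal torus, and let $\chi=(\chi_1,\dots,\chi_\ell)$ be basic invariants of $W$ on $\ft$, of degrees $d_1,\dots,d_\ell$. The {\it Hitchin base} \cite{Hitchin} is
\[\bB:=\bigoplus_{i=1}^{\ell} H^0(X,K^{d_i}).\]
To $b\in\bB$ one attaches the {\it cameral curve} $X_b$, defined in the total space of $\ft\otimes K$ by
\begin{equation}\label{cameral}
\chi(\lambda)=b,
\end{equation}
where $\lambda$ is the tautological $\ft$-valued form. Call $b$ {\it transversal} if its discriminant has simple zeros. In that case $X_b$ is smooth, and the non-trivial inertia groups of $X_b\to X$ have order two and are generated by reflections. An {\it equivariant form} will mean an element of $(H^0(X_b,\Omega^1)\otimes\ft)^W$. A form is {\it exact} if it is the differential of a rational function or, equivalently, if the Cartier operator $C$ kills it.

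Up to isogeny, the components of the Hitchin fiber over a transversal $b$ are copies of an abelian variety $A_b$; cf. \cite{Ngo}. For simple $G$, with cocharacter lattice $\Lambda$, it is the identity component of $(\Jac(X_b)\otimes\Lambda)^W$. For $GL_n$ it is the Jacobian of the {\it spectral curve} $Y_b=X_b/S_{n-1}$. In both cases the invariant differentials on $A_b$ are the equivariant forms, compatibly with $C$. Hence $A_b$ is ordinary if and only if no non-zero equivariant form is exact.

We ask whether this happens for general $b$, the curve $X$ being fixed and arbitrary. (For $GL_n$ one must remove the constant factor $\Jac(X)$ and ask about the Prym variety of $Y_b\to X$.) The following examples show what is easy here and what can go wrong.

\begin{example}\label{ex}
1) {\it Ordinary curves}. For $G=GL_n$ the spectral curve degenerates to the union of the graphs of $n$ general $1$-forms, a nodal curve whose components are copies of $X$. If $X$ is ordinary, so is the general $Y_b$. If $X$ is not ordinary the limit is not ordinary either, and the argument says nothing.

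2) {\it Genus one}. If one allows $g=1$ then $X_b$ is a disjoint union of copies of $X$. So all the $A_b$ are supersingular as soon as $X$ is.

3) {\it Rank divisible by $p$}. For $G=GL_n$ the trace $\Tr:H^0(Y_b,\Omega^1)\to H^0(X,K)$ is surjective and commutes with $C$. So the Prym variety is ordinary if and only if $C$ is injective on $\ker\Tr$. When $p$ divides $n$ this kernel contains all forms coming from $X$. If moreover $X$ is not ordinary, then no transversal $b$ has an ordinary Prym variety.
\end{example}

Our main result says that in genus $\geq 2$ there are no other obstructions.

\begin{thm}\label{main}
For every $X$, and for all $b$ in a dense open subset of $\bB$, every exact equivariant form on $X_b$ is the pull-back of an exact $\ft^W$-valued form on $X$. In particular, for such $b$:

1) if $G$ is simple then $A_b$ is ordinary;

2) if $G=GL_n$ then $Y_b$ has the same $a$-number as $X$, and the Prym variety of $Y_b\to X$ is ordinary if and only if $p\nmid n$ or $X$ is ordinary.
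\end{thm}

Note that $X$ is allowed to be superspecial. If $p\nmid n$ then completing the $n$-th power shows that assertion 2) also holds for $SL_n$.

The case of $SL_2$ bears on $p$-adic Teichm\"uller theory. We recall some notions from \cite{Mo1}, Chapters I and II. Let $\Sigma$ be a reduced divisor on a curve $X$ of any genus such that $\tau:=K(\Sigma)^{-1}$ has negative degree. An {\it indigenous bundle} on $(X,\Sigma)$ is a ${\bf P}^1$-bundle with a logarithmic connection, with nilpotent residues, which has a section whose Kodaira--Spencer map is an isomorphism. Locally it is given by an equation $v''=\phi v$. The component of the $p$-curvature transverse to the section is the {\it square Hasse invariant} $\fh\in H^0(X,\tau^{1-p})$. The bundle is {\it nilpotent} if its $p$-curvature is nilpotent, and {\it ordinary} if the composition
\begin{equation}\label{ord}
H^1(X,\tau)\xrightarrow{\ \mathrm{Frob}\ }H^1(X,\tau^p)\xrightarrow{\ \fh\ }H^1(X,\tau)
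\end{equation}
is bijective. For $\Sigma=0$ the indigenous bundles form a torsor under $H^0(X,K^2)$. The determinant of the $p$-curvature defines on this torsor a finite flat map of degree $p^{3g-3}$, the {\it Verschiebung}, which is \'etale precisely at the ordinary bundles.

Among the basic questions in \cite{Mo2}, Introduction, \S 2.1, are the following two. Does every $(X,\Sigma)$ carry a nilpotent ordinary indigenous bundle? Does such a bundle remain ordinary on finite log \'etale covers? A positive answer to the first would force the Verschiebung to be separable for every curve. We obtain this much.

\begin{cor}\label{ver}
Every curve $X$ of genus $\geq 2$ carries an ordinary indigenous bundle (with $\Sigma=0$). Equivalently, its Verschiebung is generically \'etale.
\end{cor}

Hoshi \cite{Hoshi} answered the second question negatively for $p=3$, using a description of these bundles which is special to that characteristic. The answer is negative for all $p>2$ and all hyperbolic types; over $\Fpbar$ every nilpotent ordinary bundle is a counterexample.

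\begin{thm}\label{covers}
Assume $k=\Fpbar$, and let $(X,\Sigma)$ be as above, of any genus. For every indigenous bundle on $(X,\Sigma)$ there is a connected Galois cover of $X$, of degree prime to $p$ and unramified outside $\Sigma$, on which the pull-back of the bundle is not ordinary.
\end{thm}

The proofs occupy Section 2. For Theorem \ref{main} we differentiate an exact form with respect to $b$. The derivative is exact again, and the residue theorem turns this into the statement that the form is a singular point of a cubic on $\bB$. We then degenerate $X_b$ to a union of copies of $X$. A non-obvious singular point, rational over the function field of $\bB$, would yield square roots of certain functions which have a simple zero.

We end this Section with two Remarks, on earlier work and on what is left open.

\begin{rem}
Ordinarity of covers is usually proved by letting the base curve degenerate, so that the base has to be general, or general in a stratum; cf. \cite{Nakajima}, \cite{Bouw}, \cite{OP}. For an arbitrary base curve the theta divisors of Raynaud \cite{Ray1} and their generalizations control individual eigenspaces of cyclic covers; cf. \cite{Yang}. To the best of our knowledge Theorem \ref{main} is new even for $SL_2$. The cubic we use is the characteristic $p$ counterpart of that of Donagi and Markman \cite{DM}, whose expression by residues is due to Balduzzi and Pantev \cite{Bal}. Lemma \ref{cubic} is an explicit version of the known description of tangent spaces to $a$-number strata, which goes back to \cite{Norman}. The proof of Theorem \ref{covers} adapts the methods of \cite{Ray2}, \cite{PS}, \cite{Tama}, which concern the sheaf of locally exact forms.
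\end{rem}

\begin{rem}
We do not settle Mochizuki's first question: the bundles provided by Corollary \ref{ver} need not be nilpotent. Nor do we treat $p=2$, primes dividing $|W|$ outside type $A$, or Theorem \ref{covers} over fields larger than $\Fpbar$.
\end{rem}

\section{Proof of the Theorems}

We begin by fixing notation. Under our assumptions $\ft$ has a non-degenerate $W$-invariant symmetric form $\langle\ ,\ \rangle$. The positive roots are pairwise non-proportional linear forms on $\ft$, and the stabilizer of a vector is generated by the reflections $w_\alpha$ in the roots $\alpha$ that vanish on it. So $\chi$ is \'etale outside the root hyperplanes. For a root $\alpha$ write $\ft=k\alpha^\vee\perp\ker\alpha$, let $u$ be the projection onto $\ker\alpha$, and set $z:=\alpha$ and $\kappa_\alpha:=\langle\alpha^\vee,\alpha^\vee\rangle/4\neq0$. At the image of a vector killed by $\pm\alpha$ and by no other root, $(z^2,u)$ are \'etale coordinates on $\ft/W$. In these coordinates
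\begin{equation}\label{dchi}
d\chi(\dot z,\dot u)=(2z\dot z,\dot u).
\end{equation}

Fix a separating element $x\in k(X)$. We trivialize $K$ by $dx$ and write $\partial$, or a prime, for $d/dx$. (At the finitely many points where $x$ is not a coordinate one uses another $x$.) On any separable cover of $X$, over any extension of $k$, a form $\varphi\,dx$ is exact if and only if $\partial^{p-1}\varphi=0$. In that case it has the primitive
\begin{equation}\label{prim}
\sum_{j=1}^{p-1}(-1)^{j-1}\frac{x^j}{j!}\,\partial^{j-1}\varphi .
\end{equation}
Thus exactness is a linear condition, compatible with extension of the ground field.

For Theorem \ref{covers} we will need the following result. It is due to Anderson and Indik \cite{AI} for a curve in its Jacobian, and to Poonen \cite{Poonen} in general.

\begin{prop}\label{AIP}
Let $A$ be an abelian variety over $\Fpbar$ and let $Z\subset A$ be an irreducible closed subvariety lying in no translate of a proper abelian subvariety. Then the projection of $Z(\Fpbar)$ to the $p$-primary part of $A(\Fpbar)$ is surjective. In particular $Z$ contains a point of order prime to $p$.
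\end{prop}

Call $s\in\ft\otimes H^0(X,K)$ {\it nodal} if the zero divisors $S_\alpha$ of the forms $\alpha(s)$, $\alpha>0$, are reduced and pairwise disjoint. A general $s$ is nodal, because $|K|$ has no base points and its general member is reduced. For $f\in\bB$, $b$ transversal and $s$ nodal, set
\[[f]:=(d\chi_\lambda)^{-1}(f),\qquad [f]_0:=(d\chi_s)^{-1}(f).\]
These are $\ft$-valued rational forms, on $X_b$ and on $X$ respectively.

\begin{lem}\label{forms}
The map $f\mapsto[f]$ identifies $\bB$ with the space of equivariant forms on $X_b$. The map $f\mapsto[f]_0$ identifies $\bB$ with the space of $\ft$-valued forms on $X$ which are regular outside the $S_\alpha$ and have, at each point of $S_\alpha$, at most a simple pole with residue proportional to $\alpha^\vee$.
\end{lem}

\begin{proof}
Both maps are bijective on rational sections, so we only have to compare regularity conditions. Outside the root hyperplanes there is nothing to check. Let $Q\in X_b$ be fixed by $w_\alpha$. Then $z=\alpha(\lambda)/dx$ is a parameter at $Q$. The curve $X_b/\langle w_\alpha\rangle$ is \'etale over $X$ at the image of $Q$, and $D:=z^2$ is a parameter there. An equivariant rational form $\eta$ is regular at $Q$ if and only if $z\,\alpha(\eta)$ and $u(\eta)$ come from regular forms on this quotient. By Equation \ref{dchi} this means that $d\chi_\lambda(\eta)$ is regular. Likewise $d\chi_s(\eta)$ is regular at a point of $S_\alpha$ if and only if $\alpha(s)\alpha(\eta)$ and $u(\eta)$ are.
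\end{proof}

With $Q$ and $D$ as in this proof we write
\begin{equation}\label{Df}
\alpha([f])=\frac{D_f\,dx}{2z}=\frac{D_f}{D'}\,dz .
\end{equation}
So $D$ is the coordinate $z^2$ of the point $b(x)\in\ft/W$, and $D_f$ is its derivative with respect to $b$ in the direction $f$. For $P\in S_\alpha$ we write
\[\rho_P(f):=\Res_P\,\alpha([f]_0).\]

\begin{lem}\label{res}
Let $P\neq P'$ be points of $S_\alpha$.

1) There is $e\in\bB$ with $\rho_P(e)=1$, $\rho_{P'}(e)=-1$, and all other residues zero.

2) The linear forms $\rho_P,\rho_{P'}$ are either non-proportional or opposite.
\end{lem}

\begin{proof}
By Lemma \ref{forms} the only constraint on the residues of $[e]_0$, apart from their directions, is that their sum in $\ft$ be zero. This gives 1). For 2) we look for $e$ with $\rho_P(e)\neq0=\rho_{P'}(e)$. If $g\geq3$, apply 1) to $P$ and a third point of $S_\alpha$. If the root system has rank $\geq2$, choose a root $\beta\neq\pm\alpha$ not orthogonal to $\alpha$. Then $\alpha^\vee$ is a linear combination of $\beta^\vee$ and $w_\alpha\beta^\vee$, so the residue at $P$ can be balanced by poles outside $S_\alpha$. In the remaining case $P$ and $P'$ are the only possible poles, and $\rho_{P'}=-\rho_P$.
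\end{proof}

\begin{lem}\label{root}
Let $\omega$ be the generic element of $H^0(X,K)$ and let $E$ be a finitely generated purely transcendental extension of its field of definition. Let $\theta\in H^0(X,K)\otimes E$, and assume that $\Res_P(\theta^2/\omega)$ has the same value $c$ at all zeros $P$ of $\omega$. Then $\theta\in E\,\omega$.
\end{lem}

\begin{proof}
The zeros of $\omega$ are simple, hence separable over $E$, so $c\in E$ by Galois invariance. In any local coordinate we have
\begin{equation}\label{sq}
\theta(P)^2=c\,\omega'(P).
\end{equation}
It is enough to show that $c=0$, so suppose $c\neq0$. The residue theorem gives $p\mid g-1$, and hence $g\geq4$.

There is a point $P_0$ with $h^0(3P_0)=h^0(2P_0)$. For hyperelliptic $X$ take a Weierstrass point. Otherwise $X$ has at most two pencils of degree $3$, each of which contains only finitely many divisors of the form $3P$, and a general point will do. By Riemann--Roch some $\omega_0\in H^0(X,K)$ vanishes at $P_0$ to order exactly $2$.

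Embed $E$ into a Laurent series field $E_1((\mu))$, with $E_1$ algebraically closed, so that $\omega$ becomes $\omega_0+\mu\omega_1$ with $\omega_1$ generic. Then $\omega$ has a zero $P$ near $P_0$, rational over $E_1((\mu^{1/2}))$. In a coordinate at $P_0$, the value $\omega'(P)$ has valuation $1/2$. But $c$ and $\theta(P)^2$ have integral valuations, contradicting Equation \ref{sq}.
\end{proof}

We now set up the degeneration. Let $L$ be the function field of the affine space $\bB$, and let $b\in\bB\otimes L$ be its generic point. Let $s$ and $r$ be independent generic points of $\ft\otimes H^0(X,K)$ and $\bB$. Set $E:=k(s,r)$ and let $\Omega$ be an algebraic closure of $k(s)$. The formula
\[b=\chi(s)+\e r\]
embeds $L$ into $E((\e))$. Every branch point of $X_b\to X$ specializes to a point $P$ of some $S_\alpha$. Such a $P$ is rational over $\Omega$ and is not a $k$-point, so $t:=x-x(P)$ is a parameter at $P$. Write $\alpha(s)=(\sigma t+\cdots)dx$, with $\sigma\neq0$.

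Using the coordinates $(z^2,u)$ at $s(P)$, we may view $D$ and $D_f$, for $f\in\bB\otimes\Omega(r)[[\e]]$, as elements of $\Omega(r)[[t,\e]]$. A bar will denote reduction modulo $\e$. Then $\bar D\,dx^2=\alpha(s)^2$ and
\begin{equation}\label{Dbar}
\bar D_f\,dx^2=2\,\alpha(s)\,\alpha([\bar f]_0),\qquad\text{so that}\qquad \bar D_f(P)=2\sigma\rho_P(\bar f).
\end{equation}
Therefore
\[D\equiv\sigma^2t^2+2\sigma\rho_P(r)\,\e\mod (t^3,\e t,\e^2).\]
Here $\rho_P(r)\neq0$ by Lemma \ref{res}. So $D$ has two roots $t_\pm$ near $P$, and
\begin{equation}\label{roots}
t_\pm=\pm\xi+O(\e),\qquad \xi^2=-\frac{2\rho_P(r)}{\sigma}\,\e,\qquad D'(t_\pm)^2=4\sigma^4\xi^2\,(1+O(\xi)).
\end{equation}
In particular the generic $b$ is transversal.

For $e,f\in\bB\otimes L$ define
\[c(e,f):=\sum\kappa_\alpha\,\frac{D_e\,D_f^2}{(D')^2}(Q).\]
The sum has one term for each geometric branch point of $X_b\to X$; here $Q$ is any point above it and $w_\alpha$ generates the stabilizer of $Q$.

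Each $e\in\bB$ is a constant vector field on $\bB$, hence a derivation of $L$. Extend it to a derivation $\delta_e$ of the rational functions on $X_b$ which kills $k(X)$, and set $\delta_e(\varphi\,dx):=(\delta_e\varphi)\,dx$. It commutes with $W$ and with $\partial$, so it preserves exactness. It also preserves regularity at every point where $X_b$, or a quotient of $X_b$, is \'etale over $X$. Differentiating Equation \ref{cameral} we get
\begin{equation}\label{delta}
\delta_e\lambda=[e],\qquad \delta_eD=D_e .
\end{equation}

\begin{lem}\label{cubic}
If $f\in\bB\otimes L$ and $[f]$ is exact then $c(e,f)=0$ for all $e$.
\end{lem}

\begin{proof}
By linearity we may assume $e\in\bB$. Set $\eta:=[f]$. Equation \ref{prim} provides an equivariant $\ft$-valued rational function $h$ with $dh=\eta$. The form $\langle h,\delta_e\eta\rangle$ is $W$-invariant, so it comes from a rational form on $X$. We compute its residues over an algebraic closure of $L$.

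Let $Q\in X_b$, and let $h_Q$ be a formal primitive of $\eta$ which is regular and vanishes at $Q$. The coordinates of $h-h_Q$ are $p$-th powers and $\delta_e\eta$ is exact, so $\langle h-h_Q,\delta_e\eta\rangle$ is exact. Hence
\[\Res_Q\langle h,\delta_e\eta\rangle=\Res_Q\langle h_Q,\delta_e\eta\rangle .\]
If $Q$ is unramified then $\delta_e\eta$ is regular at $Q$ and the residue is zero. If $Q$ is fixed by $w_\alpha$ then $u(\delta_e\eta)$ is regular, while Equations \ref{Df} and \ref{delta} give
\[\alpha(\delta_e\eta)=\frac{\delta_eD_f}{D'}\,dz-\frac{D_eD_f}{2D'}\,\frac{dz}{z^2},\qquad
\alpha(h_Q)=\frac{D_f}{D'}(Q)\,z+\cdots .\]
The first summand on the left is regular. So the residue at $Q$ is $-\frac12\kappa_\alpha\,(D_eD_f^2/D'^2)(Q)$, and the residue at its image in $X$ is half of this. The residue theorem on $X$ now gives $c(e,f)=0$.
\end{proof}

Let $N\subset\bB\otimes L$ consist of those $f$ for which
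\[[f]\in L\lambda+\ft^W\otimes H^0(X,K)\otimes L .\]
For $f\in N$ the function $D_f$ is a constant multiple of $D$, so it vanishes at the ramification points. Hence $c(e,f)$ depends only on the class of $f$ modulo $N$.

\begin{lem}\label{key}
If $f\in\bB\otimes L$ and $c(e,f)=0$ for all $e$ then $f\in N$.
\end{lem}

\begin{proof}
Extend scalars to $E((\e))$ and suppose $f\notin N$. The space $N$ is spanned by $d\chi_\lambda(\lambda)$ and the $d\chi_\lambda(\omega)$, where $\omega$ runs through a basis of $\ft^W\otimes H^0(X,K)$. These elements depend polynomially on $b$. Their reductions correspond, under $[\ ]_0$, to $s$ and the $\omega$, so they are linearly independent. Subtracting from $f$ an element of $N$ and rescaling, we may therefore assume that $f\in\bB\otimes E[[\e]]$ and
\begin{equation}\label{not}
\eta_0:=[\bar f]_0\ \notin\ E\,s+\ft^W\otimes H^0(X,K)\otimes E .
\end{equation}
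By linearity $c(e,f)=0$ for all $e\in\bB\otimes\Omega$.

We first show that $\eta_0$ has no poles. Multiply the equation $c(e,f)=0$ by $\e$ and reduce. By Equations \ref{Dbar} and \ref{roots} we obtain
\[-2\sum_{\alpha>0}\ \sum_{P\in S_\alpha}\kappa_\alpha\,\rho_P(e)\,\frac{\rho_P(\bar f)^2}{\rho_P(r)}=0 .\]
Lemma \ref{res}, 1) shows that for $P\neq P'$ in $S_\alpha$ one has
\[\frac{\rho_P(\bar f)^2}{\rho_P(r)}=\frac{\rho_{P'}(\bar f)^2}{\rho_{P'}(r)} .\]
If $\rho_{P'}=-\rho_P$ the two sides are also opposite, so they vanish. Otherwise, by Lemma \ref{res}, 2), $\rho_P(r)/\rho_{P'}(r)$ is a quotient of non-proportional linear forms in $r$. It is then not a square in $\Omega(r)$, and again both sides must vanish. So all the $\rho_P(\bar f)$ are zero, and $\eta_0\in\ft\otimes H^0(X,K)\otimes E$.

Next let $a_P$ be the value at $P\in S_\alpha$ of $\alpha(\eta_0)/dx$. Equation \ref{Dbar} gives $\bar D_f=2\sigma a_Pt+\cdots$, whence
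\[D_f(t_\pm)=\pm2\sigma a_P\,\xi+O(\e).\]
Every term of $c(e,f)$ is now integral. Reducing, and noting that $a_P^2/\sigma$ is the residue of $\alpha(\eta_0)^2/\alpha(s)$ at $P$, we get
\[4\sum_{\alpha>0}\ \sum_{P\in S_\alpha}\kappa_\alpha\,\rho_P(e)\,\Res_P\frac{\alpha(\eta_0)^2}{\alpha(s)}=0 .\]
By Lemma \ref{res}, 1) these residues are constant on each $S_\alpha$. The form $\alpha(s)$ is generic, and $E$ is purely transcendental over its field of definition. So Lemma \ref{root} gives $\alpha(\eta_0)=c_\alpha\,\alpha(s)$ with $c_\alpha\in E$.

If $\alpha,\beta$ are adjacent simple roots then $\alpha+\beta$ is a root, and $\alpha(s),\beta(s)$ are linearly independent over $E$ because $g\geq2$. Hence $c_\alpha=c_{\alpha+\beta}=c_\beta$. The Dynkin diagram being connected, all simple roots have the same constant $c_0$. They all kill $\eta_0-c_0s$, which therefore takes values in $\ft^W$. This contradicts Equation \ref{not}.
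\end{proof}

Our last Lemma is independent of the preceding ones.

\begin{lem}\label{theta}
For each $m\geq1$ there is $g_0$ with the following property. If $Z$ is a smooth connected projective curve over $\Fpbar$ of genus $\gamma\geq g_0$, and $\cE$ is a vector bundle on $Z$ of rank $m$ and Euler characteristic zero, then $H^0(Z,\cE\otimes M)\neq0$ for some line bundle $M$ of finite order prime to $p$.
\end{lem}

\begin{proof}
Suppose there is no such $M$. Then $H^0(Z,\cE)=0$. The locus of $M\in J:=\Jac(Z)$ with $H^0(Z,\cE\otimes M)\neq0$ is therefore the support of an effective divisor $\Theta$, algebraically equivalent to $m$ times the principal polarization \cite{Ray1}. By Proposition \ref{AIP} every component of $\Theta$ is a translate of an abelian subvariety $A_i$ of codimension one.

Let $n_i$ be the degree of the map $Z\to E_i:=J/A_i$. Intersecting $\Theta$ with $Z\subset J$ gives $\sum n_i\leq m\gamma$. Since $\Theta$ is ample we can select $\gamma$ indices for which $J\to\prod E_i$ is an isogeny. At least $\gamma/2$ of the selected maps have degree $\leq2m$. Let $F$ be the subfield of the function field of $Z$ generated by the function fields of the corresponding $E_i$. Its Jacobian maps onto their product, so $F$ has genus $\geq\gamma/2$.

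Now build $F$ by adjoining these fields one at a time. The first has index $\leq2m$, so the field grows at most $\log_2(2m)$ times. By Castelnuovo's inequality (\cite{Stich}, Theorem 3.11.3), each such step takes the genus from $\gamma'$ to at most $2m\gamma'+2m+(2m-1)^2$. Thus $\gamma$ is bounded in terms of $m$.
\end{proof}

The results of Section 1 now follow quickly.

\begin{proof}[Proof of Theorem \ref{main}]
Over the transversal locus the exact equivariant forms are the kernel of a map of vector bundles, so their dimension is upper semicontinuous. They always include the exact $\ft^W$-valued forms from $X$. It is therefore enough to treat the generic point $b$.

By Lemmas \ref{cubic} and \ref{key} an exact equivariant form can be written $a\lambda+\omega$, with $a\in L$ and $\omega\in\ft^W\otimes H^0(X,K)\otimes L$. Suppose $a\neq0$, and normalize $a=1$. By Equation \ref{delta}, the equivariant form $[e]+\delta_e\omega$ is then exact for every $e\in\bB$. The same two Lemmas give $e\in N$. So every $D_e$ vanishes at all the ramification points, and Equation \ref{Dbar} gives $\rho_P=0$, contrary to Lemma \ref{res}. Hence $a=0$, and $\omega$ is exact on $X$ by the criterion preceding Equation \ref{prim}.

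If $G$ is simple then $\ft^W=0$, which gives 1). If $G=GL_n$ we have shown that the exact regular forms on $Y_b$ are those coming from $X$. There are none but zero if $X$ is ordinary, and the trace is injective on them if $p\nmid n$. Together with Example \ref{ex}, 3), this gives 2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ver}]
Set $m:=(p-1)/2$. For $h\in H^0(X,K^{p-1})$ let $\Delta(h)$ be the determinant, in a fixed basis, of the linearization of the map $\theta\mapsto C(h\theta)$ on $H^0(X,K^2)$. This is a homogeneous polynomial in $h$. By Serre duality an indigenous bundle is ordinary if and only if $\Delta(\fh)\neq0$.

For $G=SL_2$ the cameral curves are $\lambda^2=q$, with $q\in H^0(X,K^2)$, and the equivariant forms are the $\theta/\lambda$. Since $C(\theta/\lambda)=C(q^m\theta)/\lambda$, Theorem \ref{main} gives a $q$ with $\Delta(q^m)\neq0$.

Translating a fixed indigenous bundle by multiples of $q$ gives local equations $v''=\phi v$ with $\phi=\phi_0+\nu q$, $\nu\in k$. Write $\partial^jv=A_jv+B_jv'$, so that
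\[A_0=1,\quad B_0=0,\quad A_{j+1}=A_j'+\phi B_j,\quad B_{j+1}=B_j'+A_j .\]
Up to a non-zero constant, $\fh=B_p\,dx^{p-1}$. The recursion shows that $B_p=\nu^mq^m+(\text{lower powers of }\nu)$. So $\Delta(\fh)$ is a polynomial in $\nu$ whose leading coefficient is a non-zero multiple of $\Delta(q^m)$, and it is non-zero for general $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
On the covers in question $\tau$ and $\fh$ pull back to their counterparts. Moreover $H^1(X,\tau)$ injects, because the degree is prime to $p$. So a bundle which is not ordinary on one cover is not ordinary on any larger one. The Galois closure of a tower of such covers is again of the same kind. Since $(X,\Sigma)$ is hyperbolic, we may therefore assume that $g\geq\max(2,g_0)$, with $g_0$ as in Lemma \ref{theta} for rank $p-1$, and that the bundle is ordinary.

Let $F:X\to X'$ be the relative Frobenius and let $\tau'$ be the twist of $\tau$. As $\fh\neq0$, the composition $\tau'\to F_*\tau^p\xrightarrow{\fh}F_*\tau$ is injective. Its cokernel $\cE$ has rank $p-1$ and Euler characteristic zero, and its formation commutes with \'etale base change. Because $H^0(X,\tau)=0$, the space $H^0(X',\cE)$ is the kernel of the linearization of the map in Equation \ref{ord}. It vanishes by assumption, so $\cE$ has no torsion.

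Lemma \ref{theta} gives a line bundle $M$ on $X'$, of order prime to $p$, with $H^0(X',\cE\otimes M)\neq0$. The cyclic \'etale cover of $X'$ which trivializes $M$ is the twist of a cover $Y\to X$, and $\cE$ acquires a non-zero section on it. Hence the pull-back of the indigenous bundle to $Y$ is not ordinary.
\end{proof}

\end{document}
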